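\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{The eccentricity conjecture for algebraic connectivity\\ and its equality case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Barrett, Evans, Hall and Kempton (2022) conjectured that an $n$-vertex graph with exactly $2k$ vertices of eccentricity at least $3$ has algebraic connectivity at least
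\[
  \frac{n-k+1-\sqrt{(n-k+1)^2-4(n-2k)}}{2}.
\]
We prove this conjecture in a stronger form, in which only the vertices far from a single pair of vertices are counted.
For $2\leq \ell\leq n-2$, we also find the exact minimum of the algebraic connectivity over $n$-vertex graphs with $\ell$ vertices of eccentricity at least $3$, and all graphs attaining it.
A companion bound for the other small Laplacian eigenvalues is asymptotically sharp.
Its proof adapts a step of the projection method developed for Brouwer's inequality and its equality case to the lower end of the spectrum.
\end{abstract}

\section{Introduction}

By a graph we mean a simple graph $G$ on the vertex set $[n]:=\{1,2,\dots,n\}$, where $n\geq 2$.
Its Laplacian matrix $L=L(G)$ is the diagonal matrix of degrees minus the adjacency matrix, and we list the eigenvalues of $L$ as
\[
  \mu_1(G)\geq \cdots\geq \mu_{n-1}(G)\geq \mu_n(G)=0.
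\]
The eigenvalue $\mu_{n-1}(G)$ is Fiedler's \emph{algebraic connectivity} \cite{Fiedler}. It is positive exactly when $G$ is connected.

Our subject is the way in which distances control this parameter.
Graphs of diameter at most $2$ satisfy $\mu_{n-1}(G)\geq 1$ (see \cite{ZSH}).
Already for diameter $3$, however, the algebraic connectivity can be of order $1/n$, which is the order of Mohar's diameter bound \cite{Mohar}.
Barrett, Evans, Hall and Kempton \cite{BEHK} proposed to interpolate between these two situations by means of
\[
  \ell(G):=\textrm{the number of vertices of $G$ of eccentricity at least $3$}.
\]
Here the eccentricity of a vertex is its largest distance to another vertex, possibly infinite.
The main conjecture of their paper reads as follows.

\begin{conjecture}[{Barrett, Evans, Hall and Kempton \cite[Conjecture 1]{BEHK}}]\label{cj-1-1}
If $G$ has $n$ vertices and $k=\ell(G)/2$, then
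\begin{equation}\label{eq-1-1}
  \mu_{n-1}(G)\geq f_n(k):=\frac{n-k+1-\sqrt{(n-k+1)^2-4(n-2k)}}{2}.
\end{equation}
\end{conjecture}

It is shown in \cite{BEHK} that Conjecture~\ref{cj-1-1} strengthens the Laplacian spread conjecture, now a theorem of Einollahzadeh and Karkhaneei \cite{EK}.
The same paper verifies \eqref{eq-1-1} for trees, for graphs whose diameter is neither $3$ nor $4$, and for some explicit families.
To our knowledge, the best bound in terms of $n$ and $\ell(G)$ known for all graphs is
\begin{equation}\label{eq-1-2}
  \mu_{n-1}(G)\geq 1-\frac{\ell(G)}{n},
\end{equation}
due to Afshari \cite{Afshari}; a recent proof is given by Li and Ji \cite{LJ}.
When $n-\ell(G)=o(n)$, this is about half of the conjectured value.
A different conjecture from \cite{BEHK}, concerning a graph together with its complement, was recently settled by Chen, Guo and Wang \cite{CGW}.

The expression $f_n(k)$ comes from the following graphs.
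To form $G(r,p,q)$, start with an edge $hh'$, and add a set $R$ of $r$ common neighbors of $h$ and $h'$, a set $X$ of $p$ pendant vertices at $h$, and a set $Y$ of $q$ pendant vertices at $h'$.
Computations reported in \cite[Section 3.2]{BEHK} suggest that $G(n-\ell-2,\lfloor \ell/2\rfloor,\lceil \ell/2\rceil)$ minimizes the algebraic connectivity among graphs of diameter $3$ with $\ell(G)=\ell$.
Let $\mathcal G(r,p,q)$ be the class of graphs obtained from $G(r,p,q)$ by adding any set of edges, possibly empty, inside $R$, inside $X$ and inside $Y$.

We prove both the conjecture and this finer prediction, under a weaker hypothesis.
Write $F(z)$ for the set of vertices at distance at least $3$ from $z$, and put
\[
  \ell^*(G):=\max_{z,z'\in[n]}|F(z)\cup F(z')|.
\]
Since $\ell(G)$ is the size of the union of all the sets $F(z)$, we have $\ell^*(G)\leq \ell(G)$.
For an integer $\ell$ with $0\leq \ell\leq n-1$, the function
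\begin{equation}\label{eq-1-3}
  g(x):=\frac{(1-x)^2(n-\ell-x)(n-x)}{x(2-x)}
\end{equation}
decreases strictly from $+\infty$ to $0$ on $(0,1]$.
Let $\rho(n,\ell)$ be the unique $x\in(0,1]$ with $g(x)=\lfloor \ell^2/4\rfloor$.

\begin{theorem}\label{thm-1-1}
Let $G$ be a graph on $n$ vertices, and let $\ell$ be an integer with $\ell^*(G)\leq \ell\leq n-1$. Then
\begin{equation}\label{eq-1-4}
  \mu_{n-1}(G)\geq \rho(n,\ell)\geq f_n(\ell/2).
\end{equation}
The second inequality is an equality exactly when $\ell$ is even.
For $\ell\geq 2$, the first is an equality exactly when $\ell\leq n-2$ and $G$ is isomorphic to a member of $\mathcal G(n-\ell-2,\lfloor \ell/2\rfloor,\lceil \ell/2\rceil)$.
\end{theorem}

\begin{remark}\label{rm-1-1}
If $\ell(G)=n$, then the right-hand side of \eqref{eq-1-1} is $0$.
Otherwise we may take $\ell=\ell(G)$ in Theorem~\ref{thm-1-1}.
Hence Conjecture~\ref{cj-1-1} is true, and for $0<\ell(G)<n$ its equality cases are the members of $\mathcal G(n-2k-2,k,k)$ with $k$ an integer.
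The theorem also gives $\mu_{n-1}(G)\geq f_n(k)$ whenever $k<n/2$ is an integer and $|F(z)|\leq k$ for all $z$.
This applies even to graphs with $\ell(G)=n$, for which \eqref{eq-1-1} and \eqref{eq-1-2} give nothing.
\end{remark}

The same approach controls the remaining eigenvalues below $1$.

\begin{theorem}\label{thm-1-2}
Let $G$ and $\ell$ be as in Theorem~\ref{thm-1-1}, and let $1\leq t\leq n-1$. If $\mu:=\mu_{n-t}(G)<1$, then
\begin{equation}\label{eq-1-5}
  \frac{\mu}{(1-\mu)^2}\geq (t+1)\Big(1-\frac{\ell}{n}\Big).
\end{equation}
\end{theorem}

For every $t$, the factor $t+1$ is best possible; see Remark~\ref{rm-3-1}.

The proof of Theorem~\ref{thm-1-2} adapts a step of the projection method that Kothari and Tudose \cite{KT} introduced to prove Brouwer's conjecture, in the form used by Cui and Chen \cite{CC} for its equality case (see also \cite{CCYZ}).
There, an eigenvalue sum is written as a sum over the edges of numbers read off from a projection, and structure is extracted at an extremal entry of that projection.
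Cui and Chen use a vertex with the largest diagonal entry. We use a pair of vertices whose projections are farthest apart.
To reach the exact bound of Theorem~\ref{thm-1-1}, we use an oblique projection whose contribution is confined to one level cut.

\section{Proof of Theorem~\ref{thm-1-1}}

Let $\be_1,\dots,\be_n$ be the standard basis of $\R^n$.
For $S\subseteq[n]$ and $\bu\in\R^n$, we write $\one_S$ for the indicator vector of $S$, and set $\overline S:=[n]\setminus S$ and $u(S):=\sum_{i\in S}u_i$.
The open and closed neighborhoods of a vertex $z$ are $N(z)$ and $N[z]$.

For an $n\times n$ matrix $P$, put
\[
  T_{ij}(P):=P_{ii}+P_{jj}-P_{ij}-P_{ji}.
\]
Since $L=\sum_{ij\in E(G)}(\be_i-\be_j)(\be_i-\be_j)^{\mathsf T}$, we have
\begin{equation}\label{eq-2-1}
  \tr(LP)=\sum_{ij\in E(G)}T_{ij}(P).
\end{equation}
If $P$ is an orthogonal projection, then $T_{ij}(P)=\norm{P(\be_i-\be_j)}^2$. For $i\neq j$, this is the number $M_{ij}+1$ of \cite{CC,KT}.
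The first lemma describes its largest value and serves for both theorems.

\begin{lemma}\label{lm-2-1}
Let $P$ be an orthogonal projection, let the pair $(z,z')$ maximize $T_{zz'}(P)$, and put $\bu:=P(\be_z-\be_{z'})$.
Then $u_z$ is the largest and $u_{z'}$ is the smallest entry of $\bu$, and
\[
  u_z-u_{z'}=\norm{\bu}^2=T_{zz'}(P).
\]
Moreover, for all $A\subseteq N[z]$ and $B\subseteq N[z']$,
\begin{equation}\label{eq-2-2}
  u(A)\geq |A|u_z-(L\bu)_z
  \quad\textrm{and}\quad
  u(B)\leq |B|u_{z'}-(L\bu)_{z'}.
\end{equation}
\end{lemma}

\begin{proof}
The displayed equalities follow from $P^2=P=P^{\mathsf T}$.
For any $i$ and $j$, the Cauchy--Schwarz inequality and the choice of $(z,z')$ give
\[
  u_i-u_j=\langle P(\be_i-\be_j),P(\be_z-\be_{z'})\rangle\leq T_{zz'}(P)=u_z-u_{z'}.
\]
Taking $j=z'$ shows that $u_z$ is largest, and taking $i=z$ shows that $u_{z'}$ is smallest.
Thus every term of $(L\bu)_z=\sum_{i\in N[z]}(u_z-u_i)$ is nonnegative, and keeping only the terms with $i\in A$ gives the first part of \eqref{eq-2-2}.
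The second part is symmetric.
\end{proof}

Let $G$ and $\ell$ be as in Theorem~\ref{thm-1-1}, and put $c:=n-\ell\geq 1$.
For any two vertices, there are at least $c$ vertices within distance $2$ of both. In particular, $G$ is connected.
For the next lemma, assume that $\mu:=\mu_{n-1}(G)<1$, and set
\begin{equation}\label{eq-2-3}
  \delta:=1-\mu\in(0,1),\qquad \theta:=\frac{\delta(c-\mu)}{\mu}>0.
\end{equation}

Apply Lemma~\ref{lm-2-1} to the orthogonal projection onto the line spanned by an eigenvector for $\mu$.
This eigenvector is not constant, so $\bu\neq\mathbf 0$. Also $L\bu=\mu\bu$ and $u([n])=0$.
Therefore
\[
  a:=u_z>0\quad\textrm{and}\quad b:=-u_{z'}>0,
\]
and \eqref{eq-2-2} becomes
\begin{equation}\label{eq-2-4}
  u(A)\geq (|A|-\mu)a\ \ \textrm{for $A\subseteq N[z]$},\qquad
  u(B)\leq -(|B|-\mu)b\ \ \textrm{for $B\subseteq N[z']$}.
\end{equation}
In particular, $u_i\geq\delta a$ on $N[z]$ and $u_i\leq-\delta b$ on $N[z']$.
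Fix a set $W$ of exactly $c$ vertices, each within distance $2$ of both $z$ and $z'$.

We cut the graph at the level
\[
  w:=\frac{\delta(a-b)}{1+\delta},
\]
which satisfies
\begin{equation}\label{eq-2-5}
  a>\delta a>w>-\delta b>-b.
\end{equation}
Call $S\subseteq[n]$ \emph{admissible} if $u_i\geq w$ on $S$ and $u_i\leq w$ on $\overline S$.
Every admissible set contains $N[z]$ and is disjoint from $N[z']$.

\begin{lemma}\label{lm-2-2}
Let $S$ be admissible, and put $p:=|S\setminus W|$ and $q:=|\overline S\setminus W|$. Then
\begin{equation}\label{eq-2-6}
  (1+\delta)pa\geq\theta(\delta a+b)
  \quad\textrm{and}\quad
  (1+\delta)qb\geq\theta(\delta b+a).
\end{equation}
If both are equalities, then $W$ contains adjacent vertices $h$ and $h'$ with the following properties, where $R:=W\setminus\{h,h'\}$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item On the sets $S\setminus W$, $\{h\}$, $R$, $\{h'\}$ and $\overline S\setminus W$, the vector $\bu$ takes the values $a$, $\delta a$, $w$, $-\delta b$ and $-b$, respectively.
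\item Apart from edges inside $R$, the edges between $S$ and $\overline S$ are precisely $hh'$, the edges $vh'$ for all $v\in R\cap S$, and the edges $hv$ for all $v\in R\setminus S$.
\end{enumerate}
\end{lemma}

\begin{proof}
The mean of $\bu$ is greater than $w$ on $S$ and less than $w$ on $\overline S$. As $u([n])=0$, it follows that $u(S)>0$.
Define
\[
  Q:=\frac{1}{u(S)}\,\bu\,\one_S^{\mathsf T}.
\]
This is an oblique projection onto the span of $\bu$, and $\tr(LQ)=\mu$.
We have $T_{ij}(Q)=(u_i-u_j)/u(S)\geq 0$ for $i\in S$ and $j\in\overline S$, while $T_{ij}(Q)=0$ when $i$ and $j$ lie on the same side of the cut.
Hence \eqref{eq-2-1} yields
\begin{equation}\label{eq-2-7}
  \mu pa\ \geq\ \mu\,u(S\setminus W)
  =\sum_{\substack{ij\in E(G)\\ i\in S,\ j\in\overline S}}(u_i-u_j)-\mu\,u(S\cap W).
\end{equation}

A vertex $v\in W\cap S$ lies outside $N[z']$ and within distance $2$ of $z'$, so it has a neighbor $v^*\in N(z')$.
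Likewise, a vertex $v\in W\setminus S$ has a neighbor $v^*\in N(z)$.
Fix one such neighbor for every $v\in W$, and say that $v$ \emph{selects} the edge $vv^*$.
Every selected edge crosses the cut.

For $v\in W\cap S$, we add the term $-\mu u_v$ of \eqref{eq-2-7} to the term of the edge that $v$ selects.
To estimate the resulting contributions, put
\[
  \beta:=\frac{\delta(\delta a+b)}{1+\delta}>0.
\]
The level $w$ was chosen so that $\delta a-w=\delta w+\delta b=\beta$.
There are three kinds of selected edges.

\textbf{Type 1.} The edge is selected only by its end $v\in S$.
By \eqref{eq-2-4}, it contributes
\[
  u_v-u_{v^*}-\mu u_v=\delta u_v-u_{v^*}\geq\delta w+\delta b=\beta,
\]
with equality only if $u_v=w$ and $u_{v^*}=-\delta b$.

\textbf{Type 2.} The edge is selected only by its end $v\in\overline S$.
It contributes
\[
  u_{v^*}-u_v\geq\delta a-w=\beta,
\]
with equality only if $u_v=w$ and $u_{v^*}=\delta a$.

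\textbf{Type 3.} The edge is selected by both ends.
Suppose there are $s$ such edges.
Each vertex selects at most one edge, so they form a matching between some $A\subseteq N(z)$ and $B\subseteq N(z')$ with $|A|=|B|=s$.
By \eqref{eq-2-4}, they contribute in total
\[
  \delta u(A)-u(B)\geq(s-\mu)(\delta a+b)=(s-\mu)\frac{1+\delta}{\delta}\,\beta.
\]

There are exactly $c-2s$ edges of Types 1 and 2, and the unselected edges of the cut contribute nonnegative terms.
If $s=0$, we obtain $\mu pa\geq c\beta$. If $s\geq1$, we obtain
\[
  \mu pa\geq\Big(c-2s+(s-\mu)\frac{1+\delta}{\delta}\Big)\beta
  =\Big(c-\mu+\frac{(s-1)\mu}{\delta}\Big)\beta.
\]
In either case $\mu pa\geq(c-\mu)\beta$, and this is strict unless $s=1$.
By \eqref{eq-2-3}, it is the first inequality in \eqref{eq-2-6}.
The second follows on replacing $(\bu,z,z',S)$ by $(-\bu,z',z,\overline S)$, which interchanges $a$ and $b$ and changes the sign of $w$.

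Suppose now that both are equalities.
Equality in \eqref{eq-2-7} and in its symmetric version gives $u_i=a$ on $S\setminus W$ and $u_i=-b$ on $\overline S\setminus W$.
We also have $s=1$. Let $hh'$ be the edge of Type 3, with $h\in S$.
Equality in the three estimates above gives $u_h=\delta a$, $u_{h'}=-\delta b$, and $u_v=w$ for all $v\in R$. This is (i).

By (i) and \eqref{eq-2-5}, the values $\delta a$ and $-\delta b$ are taken only at $h$ and $h'$.
Thus $v^*=h'$ for $v\in R\cap S$, and $v^*=h$ for $v\in R\setminus S$.
Finally, an unselected edge of the cut must contribute $0$, so both of its ends have value $w$ and lie in $R$. This is (ii).
\end{proof}

The function $g$ enters through the following identity.

\begin{lemma}\label{lm-2-3}
Let $\mu$ be any number in $(0,1)$, and define $\delta$ and $\theta$ by \eqref{eq-2-3}.
If $p$ and $q$ are real numbers with $p+q=\ell$, then
\begin{equation}\label{eq-2-8}
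  \big((1+\delta)p-\delta\theta\big)\big((1+\delta)q-\delta\theta\big)-\theta^2
  =(1+\delta)^2\big(pq-g(\mu)\big).
\end{equation}
\end{lemma}

\begin{proof}
Since $1-\delta^2=(1+\delta)\mu$, the left-hand side equals $(1+\delta)^2pq-(1+\delta)\theta(\delta\ell+\mu\theta)$.
Using $\mu\theta=\delta(c-\mu)$ and $\ell+c=n$, we get
\[
  \theta(\delta\ell+\mu\theta)=\theta\delta(n-\mu)=\frac{\delta^2(c-\mu)(n-\mu)}{\mu}=(1+\delta)g(\mu).\qedhere
\]
\end{proof}

These lemmas yield the main theorem.

\begin{proof}[Proof of Theorem~\ref{thm-1-1}]
Write $\rho:=\rho(n,\ell)$. We first compare $\rho$ with $f_n(\ell/2)$.
Both equal $1$ if $\ell=0$.
For $\ell\geq1$, the number $f_n(\ell/2)$ is the smaller root of $(1-x)(c-x)-\ell x/2$.
This polynomial is positive at $0$ and negative at $1$, so $f_n(\ell/2)\in(0,1)$.
Apply Lemma~\ref{lm-2-3} to this root with $p=q=\ell/2$.
Then $\theta=\ell/2$, the left-hand side of \eqref{eq-2-8} vanishes, and $g(f_n(\ell/2))=\ell^2/4$.
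As $g$ is strictly decreasing, $\rho\geq f_n(\ell/2)$, with equality exactly for even $\ell$.

Next let $\mu:=\mu_{n-1}(G)$. If $\mu\geq1$, then $\mu\geq\rho$.
Otherwise, take any admissible set $S$. The numbers $p$ and $q$ of Lemma~\ref{lm-2-2} are integers with sum $\ell$, and \eqref{eq-2-6} says that
\begin{equation}\label{eq-2-9}
  (1+\delta)p-\delta\theta\geq\frac{\theta b}{a}>0
  \quad\textrm{and}\quad
  (1+\delta)q-\delta\theta\geq\frac{\theta a}{b}>0.
\end{equation}
Multiplying these and applying Lemma~\ref{lm-2-3}, we find
\begin{equation}\label{eq-2-10}
  g(\mu)\leq pq\leq\lfloor\ell^2/4\rfloor=g(\rho).
\end{equation}
Hence $\mu\geq\rho$, and \eqref{eq-1-4} is proved.

Suppose that $\ell\geq2$ and $\mu=\rho$. Then $\mu<1$.
For every admissible $S$, equality holds throughout \eqref{eq-2-10}, and therefore in both parts of \eqref{eq-2-6}.
By Lemma~\ref{lm-2-2}(i), we have $c\geq2$, and the vertex set splits into parts $X$, $\{h\}$, $R$, $\{h'\}$, $Y$ on which $\bu$ takes the five values in \eqref{eq-2-5}, in that order.
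Here $|R|=n-\ell-2$, and \eqref{eq-2-10} shows that $|X|$ and $|Y|$ are $\lfloor\ell/2\rfloor$ and $\lceil\ell/2\rceil$ in some order.

Apply Lemma~\ref{lm-2-2}(ii) to the admissible set $X\cup\{h\}$. The edges leaving this set are exactly those joining $h$ to every vertex of $R\cup\{h'\}$.
Apply it also to $X\cup\{h\}\cup R$. The edges leaving $Y\cup\{h'\}$ are exactly those joining $h'$ to every vertex of $R\cup\{h\}$.
For $i\in X$ we have $(L\bu)_i=\mu a\neq0$, so $i$ has a neighbor outside $X$, and this neighbor can only be $h$.
In the same way, every vertex of $Y$ is adjacent to $h'$.
Thus $G$ belongs to the stated class.

Conversely, let $2\leq\ell\leq n-2$ and $G\in\mathcal G(c-2,p,q)$, where $p=\lfloor\ell/2\rfloor$ and $q=\lceil\ell/2\rceil$.
The vertices of eccentricity at least $3$ are those of $X\cup Y$. So $\ell(G)=\ell$, and $\mu_{n-1}(G)\geq\rho$ by \eqref{eq-1-4}.
It remains to show that $\rho$ is an eigenvalue of $L$.

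Define $\delta$ and $\theta$ by \eqref{eq-2-3} with $\mu=\rho$.
Since $g(\rho)=pq$, Lemma~\ref{lm-2-3} shows that the linear system
\begin{equation}\label{eq-2-11}
  (1+\delta)pa=\theta(\delta a+b),\qquad (1+\delta)qb=\theta(\delta b+a)
\end{equation}
has a solution $(a,b)\neq(0,0)$.
Put $w:=\delta(a-b)/(1+\delta)$, and let $\bu$ take the values $a,\delta a,w,-\delta b,-b$ on $X,\{h\},R,\{h'\},Y$.
Edges inside $X$, $R$ or $Y$ do not affect $L\bu$.
On $X$, the entries of $L\bu$ are $a-\delta a=\rho a$. On $R$, they are $2w-\delta a+\delta b=\rho w$. At $h$, the system \eqref{eq-2-11} gives
\begin{align*}
  (L\bu)_h-\rho u_h
  &=-\rho pa+(c-2)(\delta a-w)+\delta(a+b)-\rho\delta a\\
  &=-\rho pa+(c-\rho)\frac{\delta(\delta a+b)}{1+\delta}=0.
\end{align*}
The computations at $h'$ and on $Y$ are symmetric. Hence $L\bu=\rho\bu$, and $\mu_{n-1}(G)=\rho$.
\end{proof}

\section{Proof of Theorem~\ref{thm-1-2}}

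We now use Lemma~\ref{lm-2-1} with a projection of rank $t$.
The size of its extremal entry is controlled by a classical covering theorem.

\begin{lemma}[Jung \cite{Jung}]\label{lm-3-1}
A finite set of diameter $d$ in a $t$-dimensional Euclidean space lies in a closed ball of radius $d\sqrt{t/(2t+2)}$.
\end{lemma}

\begin{lemma}\label{lm-3-2}
If $P$ is an orthogonal projection of rank $t\geq1$ with $P\one_{[n]}=\mathbf 0$, then
\[
  \Delta:=\max_{i,j}T_{ij}(P)\geq\frac{2(t+1)}{n}.
\]
\end{lemma}

\begin{proof}
The points $P\be_1,\dots,P\be_n$ lie in the image of $P$, have sum $\mathbf 0$, and form a set of diameter $\sqrt\Delta$.
Let $\mathbf o$ be the center of the ball given by Lemma~\ref{lm-3-1}. Then
\[
  t=\tr P=\sum_{i=1}^n\norm{P\be_i}^2\leq\sum_{i=1}^n\norm{P\be_i-\mathbf o}^2\leq\frac{nt\Delta}{2(t+1)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-1-2}]
Let $P$ be the orthogonal projection onto the span of orthonormal eigenvectors for $\mu_{n-1}(G),\dots,\mu_{n-t}(G)$.
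Since $G$ is connected, $P\one_{[n]}=\mathbf 0$.
Take $z$, $z'$ and $\bu$ from Lemma~\ref{lm-2-1}, so that $u_z-u_{z'}=\norm{\bu}^2=\Delta$.
As $P$ commutes with $L$,
\begin{equation}\label{eq-3-1}
  (L\bu)_z-(L\bu)_{z'}=\bu^{\mathsf T}L\bu\leq\mu\Delta.
\end{equation}
Put $\eta:=(1-\mu)\Delta>0$. By \eqref{eq-2-2} and \eqref{eq-3-1},
\[
  u_i-u_j\geq\eta\quad\textrm{for all $i\in N[z]$ and $j\in N[z']$}.
\]
In particular, $N[z]$ and $N[z']$ are disjoint.

Let $v$ be one of the at least $n-\ell$ vertices within distance $2$ of both $z$ and $z'$.
If $v\notin N[z]\cup N[z']$, then $v$ has neighbors $i\in N[z]$ and $j\in N[z']$, and
\[
  (u_i-u_v)^2+(u_v-u_j)^2\geq\tfrac12(u_i-u_j)^2\geq\tfrac12\eta^2.
\]
Different vertices of this kind give different edges.
If $v\in N[z]\cup N[z']$, then $v$ is an end of an edge $ij$ between $N[z]$ and $N[z']$.
Such an edge has $(u_i-u_j)^2\geq\eta^2$, arises from at most two vertices $v$, and is not among the edges counted before.
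Summing over all these edges, we get
\[
  \mu\Delta\geq\bu^{\mathsf T}L\bu=\sum_{ij\in E(G)}(u_i-u_j)^2\geq\frac{n-\ell}{2}(1-\mu)^2\Delta^2.
\]
Dividing by $(1-\mu)^2\Delta$ and applying Lemma~\ref{lm-3-2} gives \eqref{eq-1-5}.
\end{proof}

\begin{remark}\label{rm-3-1}
Take $t+1$ disjoint stars with $m\geq2$ vertices each, and join their centers to each of $c\geq1$ new vertices.
The resulting graph has $n=(t+1)m+c$ and $\ell(G)=n-c$.
The vectors that are constant on each star and zero on the new vertices form a space of dimension $t+1$, on which the Rayleigh quotient of $L$ equals $c/m$.
Hence $\mu_{n-t}(G)\leq(t+1)c/(n-c)$.
Letting $m\to\infty$ shows that the factor $t+1$ in \eqref{eq-1-5} cannot be increased.
For $t\geq2$, we have not determined the exact minimum of $\mu_{n-t}(G)$.
\end{remark}

\textbf{Note.}
Several ingredients have earlier sources.
Studying the two extreme entries of an eigenvector for $\mu_{n-1}(G)$ is classical, and Einollahzadeh and Karkhaneei \cite{EK} already count disjoint paths of length $3$ between the corresponding vertices; our edges of Type 3 are middle edges of such paths.
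Level cuts underlie the routing inequality of \cite{KT}.
The polynomial $x(2-x)(g(x)-pq)$ is the quartic factor of the characteristic polynomial of $L(G(n-\ell-2,p,q))$ computed in \cite{BEHK}, where equality in \eqref{eq-1-1} for $p=q$ was also observed.

\medskip
\textbf{Declaration of AI Use.}
The proofs and the text of this note were produced by an AI system.

\end{document}
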